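\documentclass{article}
\usepackage{times, amsmath, amsthm, amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfc}[thm]{Definition-Construction}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Tilting Sheaves on Toric Deligne--Mumford Stacks of Picard Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tilting sheaf is constructed on every smooth projective toric Deligne--Mumford stack of Picard rank two, with no assumption on the canonical class. It is filtered by the members of a full exceptional collection of sheaves, and its endomorphism algebra is quasi-hereditary. It is then shown that line bundles do not suffice: King's conjecture, proved in Picard rank two for varieties and for Fano stacks, fails for stacks in general. In the examples the length of a strong exceptional collection of line bundles stays bounded while the rank of the Grothendieck group tends to infinity.
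\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BH}, L. Borisov and Z. Hua construct a full strong exceptional collection of line bundles on every smooth toric Fano Deligne--Mumford stack of Picard rank at most two. The derived category of such a stack is therefore that of a finite dimensional algebra. This article determines what remains true when the Fano hypothesis is dropped. It is shown that every smooth projective toric Deligne--Mumford stack of Picard rank two has a tilting sheaf, and that its derived category is that of a quasi-hereditary algebra (\ref{main1} and \ref{qh}). It is also shown that in general no tilting sheaf is a sum of line bundles, even on an orbifold surface (\ref{main2}).

A. King conjectured that every smooth complete toric variety has a tilting sheaf which is a sum of line bundles \cite{Ki}. The conjecture was disproved by L. Hille and M. Perling \cite{HP1}, and for Fano varieties of Picard rank three by A. Efimov \cite{Ef}. Whether a smooth projective toric variety or stack has a tilting object of any kind is an open problem. Y. Kawamata used the minimal model program to produce full exceptional collections of complexes \cite{Ka1,Ka2}, but these need not be strong. Tilting bundles exist on rational surfaces \cite{HP2}, and their existence is preserved by blowing up a smooth center which has one \cite{Bl}. There is also a tilting object in the larger category obtained by gluing all birational models in the secondary fan \cite{Cox}. A smooth projective toric \emph{variety} of Picard rank two is a projective bundle over a projective space, and King's conjecture holds for it by L. Costa and R. M. Mir\'o-Roig \cite{CM}. For stacks the geometry is different. Picard rank two is the first rank in which flips occur, and arbitrarily many weighted flips may be needed before a fibration is reached.

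The construction given here follows this sequence of flips backwards. Each flip is treated with the window categories of \cite{Ka1,Se,HL,BFK}. The difficulty is that the window functor does not preserve vector bundles, and in general it does not even send sheaves to sheaves. The observation which makes an induction possible is that, in Picard rank two, a Cox variable of negative weight at one wall has negative weight at all later walls. As a result, every sheaf which has to be moved across a wall is an iterated extension of modules induced from the variables of negative weight, and on these the window functor is a truncation. The new summands needed at each wall are built with the universal extensions of C. M. Ringel \cite{Ri}, which were applied to sheaves in \cite{HP2}. These are combined with the device, used in \cite{CM}, of separating successive blocks by large twists. The resulting tilting sheaf is usually not locally free. The existence of a tilting \emph{bundle} on these stacks, and the problem in higher Picard rank, are not settled here.

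The article is arranged as follows. Section three contains the computations at a single wall: the cohomology of line bundles, the truncation of graded modules, and a sheaf without higher self-extensions supported on the flipping locus. In section four these are assembled into a tilting sheaf, and the examples with few line bundles are given. The appendix recalls the quotient presentation of the stacks, and the argument of Borisov and Hua in a form which allows the anticanonical class to be nef.

\section{Conventions}

Fix an algebraically closed field $k$ of arbitrary characteristic.

For a stack $X$, write $D(X)$ for the bounded derived category of coherent sheaves. An object \emph{generates} the smallest thick subcategory containing it. A \emph{tilting sheaf} is a coherent sheaf $T$ which generates $D(X)$ and satisfies $\Ext^{>0}(T,T)=0$. In an exceptional collection $(\Delta_1,\dots,\Delta_r)$, $\Ext^*(\Delta_i,\Delta_j)=0$ for $i>j$. A sheaf is \emph{filtered by} a set of sheaves if it has a finite filtration with subquotients in that set.

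Let $A$ be a finitely generated abelian group of rank two and $G=\Spec k[A]$. Let $S=k[x_1,\dots,x_N]$ be graded by $\deg x_i=w_i\in A$. It is assumed that the $w_i$ span $A\otimes\mathbb{R}$, and a homomorphism $\mu:A\to\bZ$ with $\mu(w_i)>0$ for all $i$ is fixed. For $K\subset\{1,\dots,N\}$ put $x_K=(x_i)_{i\in K}$ and $w_K=\sum_{i\in K}w_i$. Put $w=w_1+\dots+w_N$.

Coherent sheaves on $[\bA^N/G]$ are finitely generated graded $S$-modules. The twist is $M(\chi)_\delta=M_{\chi+\delta}$, and $\mO(\chi)$ is the sheaf of $S(\chi)$. The restriction of a sheaf to an open substack is denoted by the same symbol. By the syzygy theorem, the $\mO(\chi)$ generate the derived category of every open substack.

Let $\rho_1,\dots,\rho_m$ be the rays spanned by the $w_i$, listed in angular order in the half-plane $\mu>0$. Set
$$P_t=\{i : w_i\in\rho_t\},\qquad J_t=P_1\cup\dots\cup P_t,\qquad I_t=P_{t+1}\cup\dots\cup P_m,$$
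$$X_t=\big[\big((\bA^{J_t}\setminus 0)\times(\bA^{I_t}\setminus 0)\big)/G\big]\qquad(0\le t\le m-1).$$
In particular $X_0$ is empty. Every smooth toric Deligne--Mumford stack of Picard rank two with projective coarse space is of the form $X_s$ with $1\le s\le m-1$ (see \ref{gale}).

Let $\lambda_t:A\to\bZ$ be the surjective homomorphism for which $\lambda_t(w_i)$ is negative, zero or positive according as $i$ lies in $J_{t-1}$, $P_t$ or $I_t$.

\section{Sheaves along a wall}

Throughout this section fix $t$ with $1\le t\le m-1$, and assume $\lambda_t(w)>0$. The following notation will be used.

\begin{itemize}
\item $J=J_{t-1}$, $P=P_t$, $I=I_t$ and $\lambda=\lambda_t$.
\item $\eta^+=\lambda(w_I)$, $\eta^-=-\lambda(w_J)$ and $\eta=\eta^+-\eta^-=\lambda(w)>0$.
\item $\fX\subset[\bA^N/G]$ is the open substack where $x_{J\cup P}\ne0$ and $x_{P\cup I}\neq0$. It contains $X=X_t$ as the locus $x_I\ne0$, and $X'=X_{t-1}$ as the locus $x_J\ne0$.
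\item $Y=[((\bA^P\setminus0)\times(\bA^I\setminus0))/G]$ is the closed substack $x_J=0$ of $X$, and $B(\chi)=\mO_Y(\chi)$, regarded as a sheaf on $X$.
\end{itemize}

The case $t=1$ is allowed. There $J$ and $X'$ are empty, $\eta^-=0$ and $Y=X$.

\subsection{Some cohomology of line bundles}

For $K$ non-empty, $H^*(\bA^K\setminus0,\mO)$ has a basis of Laurent monomials in $x_K$. It consists of those with all exponents non-negative, in degree $0$, and those with all exponents negative, in degree $|K|-1$. The latter are also a basis of the local cohomology $H^{*}_0(\bA^K,\mO)$. Since $G$ is diagonalizable, the cohomology of $\mO(\delta)$ on a quotient $[U/G]$ is the degree $\delta$ part of $H^*(U,\mO)$. The K\"unneth formula now gives the following.

\begin{lem}\label{cohX}
$H^*(X_t,\mO(\delta))$ has a basis consisting of the Laurent monomials of degree $\delta$ whose set of negative exponents is $\emptyset$, $J_t$, $I_t$ or $\{1,\dots,N\}$. They lie in cohomological degree $0$, $|J_t|-1$, $|I_t|-1$ and $N-2$ respectively. This does not use the sign of $\lambda_t(w)$.
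\end{lem}

\begin{lem}\label{cohY} Let $\delta\in A$.
\begin{enumerate}
\item If $-\eta^+<\lambda(\delta)<0$, then $H^*(Y,\mO(\delta))=0$.
\item If $\lambda(\delta)=0$ and $\mu(\delta)>-\mu(w_P)$, then $H^*(Y,\mO(\delta))=k[x_P]_\delta$, in degree $0$.
\item Fix $e>0$. If $\lambda(\delta)=e$ and $\mu(\delta)$ is large enough, then $H^{>0}(Y,\mO(\delta))=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The cohomology has a basis of monomials $x_P^ax_I^b$ of degree $\delta$, where each of the vectors $a$ and $b$ is either non-negative or has all entries negative. If $b$ is negative then $\lambda(\delta)\le-\eta^+$. If $b$ is non-negative then $\lambda(\delta)\ge0$. This proves (1), and shows that $b$ is non-negative in (2) and (3). In (2) it follows that $b=0$, and in (3) there are finitely many possibilities for $b$. Finally, if $a$ is negative then $\mu(\delta)\le-\mu(w_P)+\mu(\deg x_I^b)$, which is excluded in both cases.
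\end{proof}

\begin{df}
For $c\in\bZ$, the \emph{window} $\mW_c\subset D(\fX)$ is the thick subcategory generated by the $\mO(\psi)$ with $c\le\lambda(\psi)<c+\eta^-$. It is zero if $t=1$.
\end{df}

The next two lemmas are standard in the theory of windows \cite{Se,HL,BFK}. The proofs are short in the present setting and are included.

\begin{lem}\label{window}
The restriction functors $\mW_c\to D(X')$ and $\mW_c\to D(X)$ are fully faithful.
\end{lem}
\begin{proof}
Assume $t\ge2$. It suffices to show that the local cohomology of $\mO(\delta)$ along $\fX\setminus X$ and along $\fX\setminus X'$ vanishes when $|\lambda(\delta)|<\eta^-$. Both closed substacks lie in the open substack $x_P\ne0$. By excision, the two local cohomologies are the degree $\delta$ parts of
$$k[x_J]\otimes H^*(\bA^P\setminus0,\mO)\otimes H^*_0(\bA^I,\mO)\quad\text{and}\quad H^*_0(\bA^J,\mO)\otimes H^*(\bA^P\setminus0,\mO)\otimes k[x_I].$$
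All degrees occurring in the first space satisfy $\lambda\le-\eta^+<-\eta^-$. All degrees occurring in the second satisfy $\lambda\ge\eta^-$.
\end{proof}

\begin{lem}\label{orth}
Suppose $\lambda(\chi)$ and $\lambda(\chi')$ lie in the interval $[c,c+\eta)$. The following hold on $X$.
\begin{enumerate}
\item $\Ext^*(B(\chi),W)=0$ for $W\in\mW_c$.
\item $\Ext^*(W,B(\chi))=0$ for $W\in\mW_{c+\eta}$.
\item $\Ext^*(B(\chi),B(\chi'))$ is zero if $\lambda(\chi')<\lambda(\chi)$, and is $H^*(Y,\mO(\chi'-\chi))$ if $\lambda(\chi')=\lambda(\chi)$.
\end{enumerate}
\end{lem}
\begin{proof}
The Koszul complex on $x_J$ resolves $B(\chi)$ by the line bundles $\mO(\chi-w_K)$, $K\subset J$. In particular the derived dual of $B(\chi)$ is $B(w_J-\chi)[-|J|]$.

For (1), take $W=\mO(\psi)$ with $c\le\lambda(\psi)<c+\eta^-$. The groups in question are, up to a shift, $H^*(Y,\mO(\psi-\chi+w_J))$. Since $-\eta^+<\lambda(\psi)-\lambda(\chi)-\eta^-<0$, they vanish by \ref{cohY}(1).

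For (2), take $W=\mO(\psi)$ with $c+\eta\le\lambda(\psi)<c+\eta^+$. Then $-\eta^+<\lambda(\chi-\psi)<0$, and \ref{cohY}(1) applies again.

For (3), the term of the Koszul complex indexed by $K$ contributes $H^*(Y,\mO(\delta))$ with $\delta=\chi'-\chi+w_K$. Here $\lambda(\delta)>-\eta-\eta^-=-\eta^+$. Moreover $\lambda(\delta)<0$ unless $\lambda(\chi')=\lambda(\chi)$ and $K=\emptyset$. So this is the only term which can contribute.
\end{proof}

\subsection{Truncations of graded modules}

\begin{dfc}\label{induced}
Let $R=k[x_J]$, and let $M$ be a finitely generated $A$-graded $R$-module. Denote by $\widetilde M$ the sheaf of $S\otimes_RM$. The functor $M\mapsto\widetilde M$ is exact. The sheaf $\widetilde{k(\chi)}$ restricts to $B(\chi)$ on $X$ and to zero on $X'$.

The \emph{level} of a homogeneous element of degree $\delta$ is $-\lambda(\delta)$. Thus the generator of $R(\chi)$ has level $\lambda(\chi)$, and multiplication by any $x_j$, $j\in J$, strictly raises the level. Let $M_{\ge c}\subset M$ be the submodule spanned by the elements of level at least $c$. The quotient $M/M_{\ge c}$ is finite dimensional, with composition factors $k(\chi)$, $\lambda(\chi)<c$. Hence $\widetilde{M_{\ge c}}$ and $\widetilde M$ agree on $X'$. For $c\le c'$, the restriction of $\widetilde{M_{\ge c}}/\widetilde{M_{\ge c'}}$ to $X$ is filtered by sheaves $B(\chi)$ with $c\le\lambda(\chi)<c'$.
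\end{dfc}

\begin{lem}\label{trunc}
If all levels occurring in $\Tor^R_*(M,k)$ are less than $c$, then $\widetilde{M_{\ge c}}\in\mW_c$.
\end{lem}
\begin{proof}
Consider the minimal graded free resolution of $M_{\ge c}$ over $R$. It is finite, and all of its generators have level at least $c$. By the Koszul complex, the levels in $\Tor^R_*(k(\chi),k)$ are at most $\lambda(\chi)+\eta^-$. So the levels in $\Tor_*^R(M/M_{\ge c},k)$ are less than $c+\eta^-$. By the hypothesis and the long exact sequence, the same holds for $\Tor^R_*(M_{\ge c},k)$. The resolution therefore consists of modules $R(\psi)$ with $c\le\lambda(\psi)<c+\eta^-$. Tensoring it with $S$ gives the result.
\end{proof}

\subsection{Universal extensions on the flipping locus}

For integers $\ell$ and $b$, set
$$\Theta(\ell,b)=\{\chi\in A:\ \lambda(\chi)=\ell,\ \ b\le\mu(\chi)<b+\mu(w_P)\}.$$
This set is finite, because $(\lambda,\mu):A\to\bZ^2$ has finite kernel.

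\begin{lem}\label{row}
Let $E=\bigoplus_{\chi\in\Theta(\ell,b)}B(\chi)$.
\begin{enumerate}
\item The summands of $E$, listed in any order along which $\mu$ is non-decreasing, form a strong exceptional collection on $X$.
\item The subcategory generated by $E$ contains every $B(\chi)$ with $\lambda(\chi)=\ell$.
\item If $U$ is a sheaf with $\Ext^{>0}(E,U)=0$, then $\Ext^{>0}(B(\chi),U)=0$ whenever $\lambda(\chi)=\ell$ and $\mu(\chi)<b+\mu(w_P)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\chi,\chi'\in\Theta(\ell,b)$, \ref{orth}(3) and \ref{cohY}(2) give $\Ext^*(B(\chi),B(\chi'))=k[x_P]_{\chi'-\chi}$, in degree $0$. This proves (1).

As $x_P$ has no zero on $Y$, the Koszul complex
$$0\to B(\chi)\to\bigoplus_{i\in P}B(\chi+w_i)\to\dots\to B(\chi+w_P)\to0$$
is exact. Its first and last terms are the only ones on which $\mu$ is smallest and largest, respectively. Induction on $\mu$ in both directions proves (2).

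For (3), use descending induction on $\mu(\chi)$, and suppose $\mu(\chi)<b$. The Koszul complex identifies $B(\chi)$ with a complex $C^0\to C^1\to\cdots$ such that $\Ext^{>0}(C^i,U)=0$ for all $i\ge 0$. The group $\Ext^q(B(\chi),U)$ is built from subquotients of the groups $\Ext^{q+i}(C^i,U)$, so it vanishes for $q>0$.
\end{proof}

When $|J|\ge2$, sheaves $B(\chi)$ with different values of $\lambda(\chi)$ can have extensions of degree greater than one, coming from the exterior powers of the normal bundle of $Y$. The next proof shows that these disappear if the extensions of degree one are removed in the correct order.

\begin{pro}\label{block}
Let $c\in\bZ$. There are integers $b_\ell$, for $c\le\ell<c+\eta$, and a sheaf $U$ on $X$ with the following properties, where $\Theta=\bigcup_\ell\Theta(\ell,b_\ell)$.
\begin{enumerate}
\item $U$ is filtered by the sheaves $B(\chi)$, $\chi\in\Theta$.
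\item The subcategory generated by $U$ contains every $B(\chi)$ with $c\le\lambda(\chi)<c+\eta$.
\item $\Ext^{>0}(B(\chi),U)=0$ whenever $\ell=\lambda(\chi)$ lies in $[c,c+\eta)$ and $\mu(\chi)<b_\ell+\mu(w_P)$.
\end{enumerate}
Moreover, all the $b_\ell$ may be taken larger than any given integer.
\end{pro}
\begin{proof}
The last statement follows from the rest by twisting $U$ with a large power of $\mO(w_P)$.

The construction is by descending induction on $\ell$. Let $c\le\ell<c+\eta$. Suppose that integers $b_{\ell'}$ and a sheaf $U'$ have been found which satisfy (1)--(3) with $[c,c+\eta)$ replaced by $[\ell+1,c+\eta)$. For $\ell=c+\eta-1$ take $U'=0$. It is claimed that
\begin{equation}\label{two}
\Ext^q(B(\chi),U')=0\qquad\text{if } q\ge2,\ \lambda(\chi)=\ell\text{ and }\mu(\chi)\ll0 .
\end{equation}
Consider the exact sequence
$$0\to F\to\mO(\chi)\to B(\chi)\to0,\qquad F=\widetilde{R(\chi)_{\ge\ell+1}}.$$
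By \ref{cohY}(3), applied to the subquotients of $U'$, one has $\Ext^{>0}(\mO(\chi),U')=0$ for $\mu(\chi)\ll0$. The subsheaf $F_1=\widetilde{R(\chi)_{\ge c+\eta}}$ of $F$ lies in $\mW_{c+\eta}$ by \ref{trunc}. So $\Ext^*(F_1,U')=0$ by \ref{orth}(2). The quotient $F/F_1$ is filtered by sheaves $B(\chi')$, where $\chi'=\chi-\deg x_J^a$ for a monomial $x_J^a$ and $\ell<\lambda(\chi')<c+\eta$. Since $\mu(\chi')\le\mu(\chi)$, property (3) of $U'$ gives $\Ext^{>0}(F/F_1,U')=0$ for $\mu(\chi)\ll0$. Hence $\Ext^{>0}(F,U')=0$, and (\ref{two}) follows.

Choose $b_\ell$ so that the vanishing in (\ref{two}) holds for all $\chi\in\Theta(\ell,b_\ell)$, and let $E$ be the sum of the corresponding sheaves $B(\chi)$. Let
$$0\to U'\to U''\to E^{\oplus e}\to0$$
be the extension whose $e$ components form a basis of $\Ext^1(E,U')$. The connecting map $\Hom(E,E^{\oplus e})\to\Ext^1(E,U')$ is surjective. Also $\Ext^{\ge2}(E,U')=0$, and $\Ext^{>0}(E,E)=0$ by \ref{row}(1). Therefore $\Ext^{>0}(E,U'')=0$.

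The sheaf $U''\oplus E$ now satisfies (1)--(3) for the interval $[\ell,c+\eta)$. Property (1) is clear. The subcategory it generates contains $U'$ and $E$, so (2) follows from \ref{row}(2). For $\lambda(\chi)=\ell$, property (3) follows from \ref{row}(3). For $\ell<\lambda(\chi)<c+\eta$, one has $\Ext^*(B(\chi),E)=0$ by \ref{orth}(3), so (3) is inherited from $U'$.
\end{proof}

\section{Toric stacks of Picard rank two}

\subsection{Crossing a wall}

The existence of a tilting sheaf alone does not carry the induction, so the following structure is used.

\begin{df}
A \emph{standard system} on $X_t$ is a full exceptional collection of sheaves $(\Delta_1,\dots,\Delta_r)$, together with a sheaf $T$, such that:
\begin{enumerate}
\item each $\Delta_i$ is the sheaf of $S\otimes_{k[x_{J_t}]}M_i$ for a finitely generated graded $k[x_{J_t}]$-module $M_i$;
\item $T$ is filtered by the $\Delta_i$ and generates $D(X_t)$;
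\item $\Ext^{>0}(\Delta_i,T)=0$ for all $i$.
\end{enumerate}
By (2) and (3), $T$ is a tilting sheaf.
\end{df}

\begin{pro}\label{step}
Suppose $1\le t\le m-1$ and $\lambda_t(w)>0$. If $X_{t-1}$ has a standard system, then so does $X_t$.
\end{pro}
\begin{proof}
The notation of section three is in force. Let $(\Delta'_1,\dots,\Delta'_r)$ and $T'$ be a standard system on $X'$. Then $\Delta_i'=\widetilde{M_i}|_{X'}$ for graded modules $M_i$ over $R=k[x_J]$. Choose $c$ larger than all levels occurring in the finite dimensional spaces $\Tor^R_*(M_i,k)$, and put
$$\Delta_i=\widetilde{(M_i)_{\ge c}},\qquad \Delta_i^+=\widetilde{(M_i)_{\ge c+\eta}}.$$
By \ref{trunc}, $\Delta_i\in\mW_c$ and $\Delta_i^+\in\mW_{c+\eta}$. By \ref{induced}, $\Delta_i|_{X'}=\Delta_i'$.

\emph{Moving $T'$ across the wall.} By \ref{window}, restriction to $X'$ is bijective on $\Ext^1$ between objects of $\mW_c$. Lifting one extension at a time gives a sheaf $\widehat T\in\mW_c$, filtered by the $\Delta_i$, with $\widehat T|_{X'}\cong T'$. The subcategory generated by $\widehat T$ is idempotent complete, so its essential image in $D(X')$ is thick. This image contains $T'$, and is therefore all of $D(X')$. By full faithfulness $\widehat T$ generates $\mW_c$. Now apply \ref{window} to $X$. It follows that $(\Delta_1,\dots,\Delta_r)$ is an exceptional collection on $X$, and that $\Ext_X^{>0}(\Delta_i,\widehat T)=0$.

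\emph{The new summand.} On $X$, the quotients $\Delta_i/\Delta_i^+$ are filtered by finitely many sheaves $B(\chi)$ with $c\le\lambda(\chi)<c+\eta$. Choose $\Theta$ and $U$ as in \ref{block}, with the $b_\ell$ so large that \ref{block}(3) applies to all of these sheaves. Since $\Ext^*(\Delta_i^+,U)=0$ by \ref{orth}(2),
$$\Ext^q(\Delta_i,U)\cong\Ext^q(\Delta_i/\Delta_i^+,U)=0\qquad(q>0).$$
For $\chi\in\Theta$, one has $\Ext^{>0}(B(\chi),U)=0$ by \ref{block}(3) and $\Ext^*(B(\chi),\widehat T)=0$ by \ref{orth}(1).

Set $T=\widehat T|_X\oplus U$. Consider the collection formed by $\Delta_1,\dots,\Delta_r$, followed by the $B(\chi)$, $\chi\in\Theta$, in lexicographically non-decreasing order of $(\lambda(\chi),\mu(\chi))$. It is exceptional by \ref{orth}(1), \ref{orth}(3) and \ref{row}(1). Its members are induced from $R$, hence also from the larger ring $k[x_{J_t}]$. They filter $T$, and it has just been shown that they have no higher extensions into $T$. It remains to show that $T$ generates $D(X)$, which also implies that the collection is full.

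\emph{Generation.} Let $\mathcal{T}$ be the subcategory generated by $T$. It contains $\mO(\psi)$ for $c\le\lambda(\psi)<c+\eta^-$, since $\widehat T$ generates $\mW_c$. Suppose $c+\eta^-\le\lambda(\psi)<c+\eta^+$. Then $B(\psi+w_J)\in\mathcal{T}$ by \ref{block}(2). The last term of its Koszul resolution is $\mO(\psi)$, and all other terms are sums of line bundles $\mO(\psi')$ with $c\le\lambda(\psi')<\lambda(\psi)$. By induction, $\mO(\psi)\in\mathcal{T}$ whenever $c\le\lambda(\psi)<c+\eta^+$.

Finally, the Koszul complex on $x_I$ is exact on $X$. The values of $\lambda$ on its two extreme terms differ by $\eta^+$, and the values on all other terms lie strictly between them. Induction in both directions shows that $\mathcal{T}$ contains every $\mO(\psi)$.
\end{proof}

\subsection{A tilting sheaf in an arbitrary chamber}

\begin{thm}\label{main1}(Main Theorem 1)
Let $X$ be a smooth toric Deligne--Mumford stack of Picard rank two with projective coarse space. Then $X$ has a tilting sheaf $T$. More precisely, $X$ has a full exceptional collection of sheaves $(\Delta_1,\dots,\Delta_r)$ such that $T$ is filtered by the $\Delta_i$ and $\Ext^{>0}(\Delta_i,T)=0$. Each $\Delta_i$ is a monomial ideal sheaf on a closed toric substack, twisted by a line bundle.
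\end{thm}
\begin{proof}
Write $X=X_s$. The vector $w$ lies in the half-plane $\mu>0$. In the angular order it comes either strictly after $\rho_s$ or strictly before $\rho_{s+1}$. After reversing the order of the rays if necessary, the first alternative holds. Then $\lambda_t(w)>0$ for $1\le t\le s$. The empty stack $X_0$ has the empty standard system, so $s$ applications of \ref{step} give one on $X_s$.

A member of the collection which is introduced at the $t$-th wall starts as the sheaf of $(S/(x_{J_{t-1}}))(\chi)$. At each later wall its module is replaced by a submodule spanned by monomials. This proves the last statement.
\end{proof}

\begin{cor}\label{qh}
The algebra $\End(T)$ is quasi-hereditary, and $D(X)\cong D^b(\mathrm{mod}\,\End(T))$.
\end{cor}
\begin{proof}
By the standardization theorem of V. Dlab and C. M. Ringel \cite{DR}, the exact category of sheaves filtered by an exceptional collection of $r$ sheaves is equivalent to the category of modules with a standard filtration over a quasi-hereditary algebra with $r$ simple modules. By \cite{Ri}, such a category has exactly $r$ indecomposable $\Ext$-injective objects, and the endomorphism algebra of their sum is quasi-hereditary.

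The sheaf $T$ is $\Ext$-injective in this category. Since it is tilting, $D(X)$ is the category of perfect complexes over $\End(T)$. So the number of non-isomorphic indecomposable summands of $T$ is the rank of $K_0(X)$, which is $r$. All indecomposable $\Ext$-injective objects therefore occur in $T$, and $\End(T)$ is quasi-hereditary. In particular it has finite global dimension, and every bounded complex of finite dimensional modules is perfect.
\end{proof}

\begin{cor}\label{rank}
If $A=\bZ^2$ and $\lambda_s(w)>0$, then $K_0(X_s)$ is free of rank $|\det(w_{J_s},w)|$.
\end{cor}
\begin{proof}
At the $t$-th wall, the cardinality of each set $\Theta(\ell,b)$ is the lattice length of $w_{P_t}$. There are $\lambda_t(w)$ such sets, so $|\det(w_{P_t},w)|$ exceptional objects are added. These determinants have the same sign for all $t\le s$.
\end{proof}

The theorem also applies to some smooth toric varieties of large Picard rank.

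\begin{cor}
Let $V$ be a smooth projective complex toric variety with a crepant birational toric morphism onto a $\mathbb{Q}$-factorial projective toric variety $V_0$ of Picard rank two. Then $D(V)$ is equivalent to the derived category of a quasi-hereditary algebra.
\end{cor}
\begin{proof}
By Kawamata \cite{Ka3}, the smooth stacks attached to two $\mathbb{Q}$-factorial projective toric varieties related by a toric $K$-equivalence are derived equivalent. Apply \ref{qh} to the stack attached to $V_0$.
\end{proof}

\begin{rem}
The inclusions $J_0\subset J_1\subset\cdots$ are what keep every $\Delta_i$ induced from the ring $R$ of the next wall. In Picard rank three or more, a variable can have negative weight at one wall and positive weight at a later one. Lemma \ref{trunc} then no longer applies to the sheaves already constructed.
\end{rem}

\subsection{Strong collections of line bundles}

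\begin{dfc}
Let $r\ge1$ and $n\ge4$, with $n+1$ invertible in $k$. Take $A=\bZ^2$ and the weights
$$(1,-1),\qquad(1,0),\qquad(0,1),\qquad(-n,n+1),$$
each repeated $r$ times. The form $\mu(u,v)=(2n+1)u+2nv$ is positive on all of them. Define $X(r,n)$ to be the stack $X_2$ for these data. Its unstable locus has codimension $2r\ge2$, and its only non-trivial stabilizer is cyclic of order $n+1$. So $X(r,n)$ is a smooth projective toric orbifold of dimension $4r-2$ with Picard group $\bZ^2$. Here
$$w_{J_2}=r(2,-1),\qquad w=r(2-n,\,n+1),\qquad\lambda_2(u,v)=v.$$
By \ref{rank}, $K_0(X(r,n))$ has rank $r^2(n+4)$.
\end{dfc}

\begin{thm}\label{main2}(Main Theorem 2)
A set of pairwise non-isomorphic line bundles on $X(r,n)$ with no higher extensions between them has at most $8r^2-2r$ elements. In particular, $X(r,n)$ has no tilting sheaf which is a sum of line bundles.
\end{thm}
\begin{proof}
Let $\Lambda\subset\bZ^2$ be such a set, and let $\delta=(u,v)$ be a difference of two of its elements. Neither $\mO(\delta)$ nor $\mO(-\delta)$ has higher cohomology. By \ref{cohX}, this rules out two regions.

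First, it is impossible that $u\le-2r$ and $v\ge r$. In that case $\delta$ would be $-w_{J_2}$ plus a non-negative integral combination of $(-1,0)$ and $(0,1)$. It would thus be the degree of a monomial whose set of negative exponents is $J_2$, giving a class in $H^{2r-1}(\mO(\delta))$.

Second, it is impossible that $u\ge r(2-n)$ and $u+v\ge3r$. In that case $\delta-w=(u',v')$ would satisfy $u'\ge0$ and $u'+v'\ge0$, and
$$\delta-w=u'(1,-1)+(u'+v')(0,1).$$
So $-\delta$ would be the degree of a monomial with all exponents negative, giving a class in $H^{4r-2}(\mO(-\delta))$.

Put $\phi(u,v)=u+2v$, and suppose $\phi(\delta)\ge0$. If $u\le-2r$ then $v\ge r$, which has been excluded. Hence $u>-2r\ge r(2-n)$, and therefore $u+v<3r$. It follows that
$$\phi(\delta)=2(u+v)-u\le2(3r-1)+(2r-1)=8r-3.$$
So $\phi$ takes at most $8r-2$ values on $\Lambda$. If $\phi(\delta)=0$, then $\delta=j(-2,1)$, and the first exclusion applied to $\pm\delta$ gives $|j|<r$. So each value is taken at most $r$ times, and $|\Lambda|\le r(8r-2)$. This is less than the rank $r^2(n+4)$ of $K_0(X(r,n))$, which is the number of non-isomorphic indecomposable summands of any tilting sheaf.
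\end{proof}

\begin{rem}
For $r=1$ these are surfaces with a single orbifold point. A strong exceptional collection of line bundles on them has length at most $6$, whereas a full collection has length $n+4$. For $r\ge2$, no line bundle on $X(r,n)$ has cohomology in degree one, by \ref{cohX}. So there is not even a full exceptional collection of line bundles with $\Ext^{\ge2}=0$, which is the starting point of the construction in \cite{HP2}.
\end{rem}

\section{Appendix on quotient presentations and the nef case}

\subsection{The quotient presentation}

\begin{pro}\label{gale}
A smooth toric Deligne--Mumford stack of Picard rank two with projective coarse space is isomorphic to $X_s$, for some data as in section two and some $1\le s\le m-1$.
\end{pro}
\begin{proof}
By the construction in \cite{BCS}, the stack is $[Z/G]$. Here $G=\Spec k[A]$ with $A$ of rank two, $Z\subset\bA^N$ is open, and the $w_i$ are the classes of the invariant divisors. The dual of $A\otimes\mathbb{Q}$ is the space of linear relations among the generators of the rays of the fan. As the fan is complete, there is a relation with all coefficients positive. A multiple of it gives $\mu$.

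For an ample class $\theta$, a point $x$ lies in $Z$ exactly when $\theta$ lies in the cone spanned by the $w_i$ with $x_i\ne0$ \cite[Chapters 14 and 15]{CLS}. The ample cone is open, so $\theta$ may be chosen strictly between two consecutive rays $\rho_s$ and $\rho_{s+1}$. The condition then says that $x_{J_s}\ne0$ and $x_{I_s}\ne0$.
\end{proof}

\subsection{Line bundles when the anticanonical class is nef}

The anticanonical class is $w$, and it is nef when it lies in the closed cone spanned by $\rho_s$ and $\rho_{s+1}$. The following shows that examples like those of \ref{main2} cannot have this property. For $w$ in the interior of the cone it is the theorem of Borisov and Hua, and the proof is their argument \cite{BH}.

\begin{pro}
If $w$ lies in the closed cone spanned by $\rho_s$ and $\rho_{s+1}$, then $X_s$ has a full strong exceptional collection of line bundles.
\end{pro}
\begin{proof}
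Write $J=J_s$ and $I=I_s$. After reversing the order of the rays if necessary, there is a homomorphism $\nu:A\to\bZ$ with $\nu(w)=0$, $\nu(w_j)<0$ for $j\in J$ and $\nu(w_i)\ge0$ for $i\in I$. Put $h=\nu(w_I)=-\nu(w_J)>0$ and
$$\Lambda=\{\chi\in A:\ 0\le\nu(\chi)<h,\ \ 0\le\mu(\chi)<\mu(w)\}.$$
The degree of a monomial whose set of negative exponents is $J$, $I$ or $\{1,\dots,N\}$ satisfies $\nu\ge h$, $\nu\le-h$ or $\mu\le-\mu(w)$ respectively. By \ref{cohX}, $\Ext^*(\mO(\chi),\mO(\chi'))=S_{\chi'-\chi}$ for $\chi,\chi'\in\Lambda$. So these line bundles, ordered by $\mu$, form a strong exceptional collection.

Let $0\le\mu(\chi)<\mu(w)$ and $\nu(\chi)\ge h$. If $\mu(\chi)\ge\mu(w_I)$, use the exact Koszul complex with terms $\mO(\chi-w_K)$, $K\subset I$. Otherwise use the one with terms $\mO(\chi+w_K)$, $K\subset J$. In both cases the terms other than $\mO(\chi)$ satisfy $0\le\mu<\mu(w)$ and $\nu\ge0$, and have lexicographically smaller $(\nu,\mu)$. By induction $\mO(\chi)$ lies in the subcategory generated by the collection.

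If $\nu(\chi)<0$, use instead the terms $\mO(\chi-w_K)$, $K\subset J$, when $\mu(\chi)\ge\mu(w_J)$, and $\mO(\chi+w_K)$, $K\subset I$, otherwise. The other terms now satisfy $0\le\mu<\mu(w)$ and $\nu<h$, and have lexicographically larger $(\nu,\mu)$. Thus all line bundles with $0\le\mu<\mu(w)$ are generated. The Koszul complex on all of the variables gives the remaining ones.
\end{proof}

\end{document}
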